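\documentclass[12pt]{iopart}
\eqnobysec
\usepackage{iopams,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\cal D}}
\newcommand{\T}{{\cal T}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[The Hardy axiom vs.~position and momentum]{The Hardy axiom is
incompatible with position and momentum for potentials of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for any nonzero bounded potential of finite range or of Gaussian
falloff, in any dimension, no dense space of wave functions that complies with
the Hardy axiom is invariant under a component of position or of momentum. No
falloff is assumed of the wave functions. We also show that two different
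such potentials never share a dense set of Hardy states, and that for a
central potential the only position-invariant space of Hardy states is
$\{0\}$. If one space must serve for both the ``in'' and the ``out'' states,
the results hold for all potentials that fall off faster than every
exponential. In three or more dimensions, no finite exponential rate suffices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Hardy axiom of Time Asymmetric Quantum Theory (TAQT) requires the energy
wave functions of the ``in'' and ``out'' states to be of Hardy
class~\cite{BG}. De~la~Madrid argued in~\cite{HARDY} that this axiom
conflicts with the Lippmann-Schwinger equation. In~\cite{REPLY}, he appealed
to the theorems of Paley-Wiener and Gelfand-Shilov to conclude that, for the
spherical shell and the rectangular barrier, the spaces of rapidly falling test
functions supplied by distribution theory violate the axiom.

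Gadella and Wickramasekara~\cite{GW} raised two objections. First, a growing
upper bound does not show that a function grows. Second, the failure of some
spaces does not exclude others, since one can always pull the Hardy functions
back to the position representation and obtain a dense space. Baumg\"artel
also made the second point~\cite{BAUM}. The properties of the pulled-back
functions were left as an open problem in~\cite{GW}, and the axiom has
remained in use~\cite{BBS,G17}.

The second objection cannot be met by testing spaces one at a time. We shall
use instead a requirement that both sides place on a rigged Hilbert space,
namely that the observables map the space of test functions into
itself~\cite{STB,JPA04}. For bounded potentials of finite range or of Gaussian
falloff, in any dimension, we prove the following:
\begin{enumerate}
\item[{\bf 1}.] If $V\neq 0$, the Hardy states that remain Hardy after
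{\it one} application of {\it one} component of position or momentum are
orthogonal to an infinite-dimensional space.
\item[{\bf 2}.] The same is true of the states that are Hardy for two
different potentials.
\item[{\bf 3}.] If $V\neq 0$ is central, no nonzero state remains Hardy under
all polynomials in the position.
\end{enumerate}
The spaces considered in~\cite{REPLY} are dense and invariant under
multiplication by the coordinate. Hence its conclusion about the
Lippmann-Schwinger wave functions is a special case of ours. Our results also
cover spaces with any other falloff, including the spaces of TAQT themselves.

In Sec.~\ref{sec:axiom}, we state the Hardy axiom in $d$ dimensions. In
Sec.~\ref{sec:wave}, we show that it forces exact orthogonality relations
between a wave function and the scattered wave. We prove results {\bf 1} and
{\bf 2} in Sec.~\ref{sec:xp}, and result {\bf 3} in Sec.~\ref{sec:central}. In
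Sec.~\ref{sec:exp}, we show that all three fail for certain exponential
potentials. Section~\ref{sec:remarks} discusses the limits of the results, and
Sec.~\ref{sec:con} concludes.

\section{The Hardy axiom in $d$ dimensions}
\label{sec:axiom}

Let $d\geq 1$, $H_0=-\Delta$ and $H=H_0+V$ on $L^2(\R^d)$, with $V$ real and
measurable. We write $R(z)=(H-z)^{-1}$, $p_j=-\rmi\partial_j$,
$\jx=(1+|x|^2)^{1/2}$ and $c_d=(2\pi)^{-d/2}$. The pairing
$(f,g)=\int \rmd x\, fg$ is {\it bilinear}, $\|\cdot\|$ is the $L^2$ norm,
$W^s$ is the $L^2$ Sobolev space, and
$\widehat\varphi(\xi)=c_d(\rme^{-\rmi\xi\cdot x},\varphi)$ is the Fourier
transform.

We need three standard facts, which hold in particular when
$|V(x)|\leq C\rme^{-\mu|x|}$ for some $\mu>0$~\cite{AGMON,RS,YAFAEV}.
\begin{enumerate}
\item[(a)] The operator $\jx^{-1}R(z)\jx^{-1}$ extends continuously in norm to
$(0,\infty)$ from either half-plane, and it is uniformly bounded for
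$\re z\geq 1$.
\item[(b)] For compact $I\subset(0,\infty)$ and $0<|\epsilon|\leq 1$,
\begin{equation}
  \int_I\rmd E\,\|\jx^{-1}R(E+\rmi\epsilon)\varphi\|^2\leq C_I\|\varphi\|^2 .
\end{equation}
\item[(c)] The M{\o}ller operators
$\Omega_\pm=\lim_{t\to\mp\infty}\rme^{\rmi Ht}\rme^{-\rmi H_0t}$ exist as
strong limits. The ``in'' and ``out'' wave functions
$\widehat\varphi^{\pm}\equiv\widehat{\Omega_\pm^*\varphi}$ are given, when
$\jx\varphi\in L^2$, by the Lippmann-Schwinger formula
\begin{equation}
  \widehat\varphi^\pm(\xi)=\widehat\varphi(\xi)
   -c_d\left(V\rme^{-\rmi\xi\cdot x},R(|\xi|^2\mp\rmi0)\varphi\right) .
  \label{LS}
\end{equation}
\end{enumerate}

The letter $Y$ will always denote a polynomial restricted to the sphere
$S^{d-1}$, that is, a finite sum of spherical harmonics. The partial waves of
a function $f$ are
\begin{equation}
  [f]_Y(k)=\int_{S^{d-1}}\rmd\omega\,Y(\omega)f(k\omega) ,
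\end{equation}
and we use the same notation for functions $f(k,\omega)$. When $d=1$, the
integral is a sum over $\omega=\pm1$.

Let ${\cal H}^2_\pm$ be the Hardy spaces of the upper and lower half-planes.
We define $\D^\pm(V)$ as the set of all $\varphi\in L^2(\R^d)$ such that
\begin{equation}
  E^{(d-2)/4}\,[\widehat\varphi^\pm]_Y(\sqrt E\,)\in{\cal H}^2_\mp|_{\R^+}
  \qquad\mbox{for every } Y .
  \label{hardy}
\end{equation}
The power of $E$ accounts for the delta normalization in energy. The Hardy
axiom asks in addition that these functions be of Schwartz class. Thus the
``in'' and ``out'' spaces of TAQT are contained in $\D^+(V)$ and $\D^-(V)$.
Note that~(\ref{hardy}) demands no uniformity in $Y$.

We shall treat two cases at once.
\begin{enumerate}
\item[(G)] The potentials satisfy $|V(x)|\leq C\rme^{-c|x|^2}$ for some
$C,c>0$, and $\D(V)$ stands for $\D^+(V)$ throughout, or for $\D^-(V)$
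throughout.
\item[(E)] The potentials satisfy $\rme^{\mu|x|}V\in L^\infty$ for every
$\mu>0$, and $\D(V)$ stands for $\D^+(V)\cap\D^-(V)$.
\end{enumerate}
Case (G) is the setting of TAQT, where the ``in'' and ``out'' states have
separate spaces. It includes all bounded potentials of finite range. Case (E)
is the setting favored in~\cite{REPLY}, where one space serves for both.
{\it Lemmas~1--2 and Theorems~1--3 hold in either case}, and we call the
elements of $\D(V)$ Hardy states. Complex conjugation exchanges $\D^+(V)$ with
$\D^-(V)$ and commutes with $x_j$ and $\partial_j$. In case (G) we therefore
give the proofs for $\D^+(V)$ only.

\section{The scattered wave}
\label{sec:wave}

The scattered part of the Lippmann-Schwinger bra continues to $\im k<0$ as
\begin{equation}
  u(k,\omega)=-R(k^2)\,V\rme^{-\rmi k\omega\cdot x} .
  \label{u}
\end{equation}
This $W^2$-valued function is smooth in $\omega$ and analytic in $k$ wherever
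$k^2$ is off the spectrum. That region contains the quadrants
$Q_\pm=\{\pm\re k>0,\ \im k<0\}$ and the half-plane $\im k\leq-\kappa_0$,
where $\kappa_0=2+2\|V\|_\infty^{1/2}$. We set $\kappa_1=\kappa_0+1$.

Let $k=a-\rmi\kappa$ with $\kappa\geq\kappa_0$. If $|a|\geq\kappa/2$, then
$|\im k^2|\geq 2\kappa|k|/\sqrt5$. If $|a|\leq\kappa/2$, then
$\re k^2\leq-3\kappa^2/4$, whereas $H\geq-\kappa^2/4$. In both situations
$k^2$ is at distance at least $\kappa|k|/3$ from the spectrum, so that
\begin{equation}
  \|u(k,\omega)\|\leq\frac{3}{\kappa|k|}\,\|V\rme^{\kappa|x|}\| .
  \label{ubound}
\end{equation}

The function $u$ also falls off exponentially in $x$. Indeed,
$u=-(H_0-k^2)^{-1}V(\rme^{-\rmi k\omega\cdot x}+u)$, and
$\rme^{\pm x_j}(H_0-k^2)^{-1}\rme^{\mp x_j}$ is the Fourier multiplier
$(s^2-k^2)^{-1}$, where $s^2=|\xi|^2-1\pm2\rmi\xi_j$. Since $|\im s|\leq1$,
this multiplier is bounded by $(\kappa-1)^{-2}$. Hence
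\begin{equation}
  \|\rme^{|x|/d}\,u(k,\omega)\|\leq C_\kappa ,
  \label{uexp}
\end{equation}
with $C_\kappa$ locally bounded. By the differential equation for $u$, the
$W^2$ norms of $u$ and $x_ju$ grow at most polynomially in horizontal strips.

For $\zeta\in C_0^\infty(\R)$, and for $f$ analytic in $\im k<-\kappa_0$ and
polynomially bounded in horizontal strips, we define
\begin{equation}
  f\{\zeta\}=\int_{\im k=-\kappa}\rmd k\,f(k)\,\check\zeta(k) , \qquad
  \check\zeta(k)=\frac1{2\pi}\int\rmd t\,\rme^{\rmi kt}\zeta(t) .
  \label{smear}
\end{equation}
This does not depend on $\kappa>\kappa_0$, and
\begin{equation}
  (kf)\{\zeta\}=f\{\rmi\zeta'\} , \qquad
  (\rmi\partial_kf)\{\zeta\}=f\{t\zeta\} .
  \label{rules}
\end{equation}
By~(\ref{ubound}) and Plancherel's theorem, there is a function
$w(t,x,\omega)$ such that
\begin{equation}
  u\{\zeta\}=\int\rmd t\,\zeta(t)\,w , \qquad
  u=\int\rmd t\,\rme^{-\rmi kt}\,w .
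  \label{w}
\end{equation}
For each $\kappa\geq\kappa_0$, the norm of $\rme^{-\kappa t}w$ in
$L^2(\R^{1+d})$ is bounded uniformly in $\omega$. From~(\ref{u}) and
(\ref{rules}) we get
\begin{equation}
  u\{\zeta''\}+Hu\{\zeta\}=-V(x)\,\zeta(\omega\cdot x) ,
  \label{wave1}
\end{equation}
or, with $\Box=\partial_t^2-\Delta$,
\begin{equation}
  (\Box+V)\,w=-V\,\delta(t-\omega\cdot x) .
  \label{wave2}
\end{equation}
Thus $w$ is the wave scattered from a plane pulse that crosses the origin at
$t=0$, as in Lax-Phillips theory~\cite{LP}. The variable $t$ is conjugate to
$k$ and is not the Schr\"odinger time. From now on,
$\T=C_0^\infty((-\infty,0))$.

Our main tool is the following lemma.

\begin{lemma}
For $l=1,\ldots,n$, let $\varphi_l\in\D(V_l)$, let $u_l$ be the scattered
wave of $V_l$, and let $L_l$ be a differential operator in $k$ with polynomial
coefficients. Suppose that
\begin{equation}
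  \sum_l L_l\,[\widehat\varphi_l]_{Y_l}=0
  \label{free}
\end{equation}
as distributions on $\R\setminus\{0\}$. Then the function
$\Lambda=\sum_lL_l\,[(\varphi_l,u_l)]_{Y_l}$ satisfies $\Lambda\{\zeta\}=0$
for every $\zeta\in\T$.
\end{lemma}

In words, for Hardy states, every identity among the overlaps with plane waves
is inherited by the overlaps with the scattered waves at $t<0$.

\begin{proof}
{\it Step 1: a bound in the quadrant.} Put
$A_l=c_d[(\varphi_l,u_l)]_{Y_l}$. As $\epsilon\downarrow0$,
\begin{equation}
  A_l(\sqrt{E-\rmi\epsilon}\,)\to
  [\widehat\varphi_l^+-\widehat\varphi_l]_{Y_l}(\sqrt E\,)
  \qquad\mbox{in } L^2_{\rm loc}((0,\infty)) .
  \label{bv}
\end{equation}
When $\jx\varphi_l\in L^2$, this follows from (a), (c) and the symmetry
$(f,R(z)g)=(R(z)f,g)$. It extends to all $\varphi_l\in L^2$ by density,
because (b) bounds the left-hand side uniformly in $\epsilon$.

A Hardy function is bounded by $C|\im z|^{-1/2}$ and attains its boundary
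values in $L^2$. By~(\ref{hardy}), $[\widehat\varphi_l^+]_{Y_l}$ is therefore
the boundary value, in the sense of~(\ref{bv}), of a function $G_l$ analytic
in $Q_+$ with
\begin{equation}
  |G_l(k)|\leq C\,|k|^{1-d/2}\,|\re k\;\im k|^{-1/2} .
  \label{Gbound}
\end{equation}
Hence $G_l-A_l$ has the boundary value $[\widehat\varphi_l]_{Y_l}$.

Regard $\sum_lL_l(G_l-A_l)$ as a function of $z=k^2$. Near the positive axis
it grows at most like a power of $1/|\im z|$, and by~(\ref{free}) its
distributional boundary value there is zero. Such a function vanishes
identically (Theorem~3.1.15 in~\cite{HORM}). Thus $c_d\Lambda=\sum_lL_lG_l$ in
$Q_+$. Cauchy's estimates now give, for some integer $N$,
\begin{equation}
  |\Lambda(k)|\leq C\,|k|^N\min(1,|\re k|)^{-N} , \qquad
  k\in Q_+ , \quad \im k\leq-\kappa_0 .
  \label{quad}
\end{equation}

In case (E), the bound~(\ref{quad}) also holds in $Q_-$. The argument is the
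same, with $k=-\sqrt{E+\rmi\epsilon}$ and with $\widehat\varphi_l^-$ in place
of $\widehat\varphi_l^+$.

{\it Step 2: a bound in the half-plane.} We claim that, after increasing $N$,
\begin{equation}
  |\Lambda(k)|\leq C|k|^N , \qquad \im k\leq-\kappa_1 .
  \label{half}
\end{equation}

In case (E), only the points with $|\re k|\leq1/2$ remain to be treated. Let
$k_0=\rmi\,\im k$. On the circle $|q-k_0|=1$ we have
$|1+(q-k_0)^2|=2|\re q|$. By~(\ref{quad}), the analytic function
$\Lambda(q)(1+(q-k_0)^2)^N$ is bounded by $C|k|^N$ on that circle, and hence
inside it. Setting $q=k$ gives~(\ref{half}).

In case (G), we have $\|V_l\rme^{\kappa|x|}\|\leq C\rme^{C\kappa^2}$.
By~(\ref{ubound}) and Cauchy's estimates, $f=\Lambda/k^N$ satisfies
$|f(k)|\leq C\rme^{C(\im k)^2}$ for $\im k\leq-\kappa_1$. It remains to bound
$f$ in the quadrant
\begin{equation}
  k=k_*-\rho\,\rme^{\rmi\theta} , \qquad k_*=1-\rmi\kappa_1 , \quad
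  \rho\geq0 , \quad 0\leq\theta\leq\pi/2 .
\end{equation}
There $|f|\leq C\exp(C'\rho^2\sin^2\theta)$. In particular, $f$ is bounded on
the side $\theta=0$, and by~(\ref{quad}) it is bounded on the side
$\theta=\pi/2$. Let $M$ be a common bound. For $0<\delta<\pi/2$, put
\begin{equation}
  f_\delta(k)=f(k)\,\rme^{\rmi\epsilon(k-k_*)^2} , \qquad
  \epsilon=\frac{C'}{2}\tan\delta .
\end{equation}
Then $|f_\delta|=|f|\exp(-\epsilon\rho^2\sin2\theta)$ is bounded on the three
rays $\theta=0,\delta,\pi/2$. The two sectors between them have openings less
than $\pi/2$, and $f_\delta$ has order at most 2. By the
Phragm\'en-Lindel\"of theorem, $f_\delta$ is bounded in both sectors. Being
bounded in the whole quadrant, it satisfies $|f_\delta|\leq M$ there. Letting
$\delta\to0$ gives $|f|\leq M$, which proves~(\ref{half}).

{\it Step 3.} If $\zeta$ is supported in $t\leq-t_0<0$, then
$|\check\zeta(k)|\leq C\rme^{-t_0\kappa}|k|^{-N-2}$ on the line
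$\im k=-\kappa$. Letting $\kappa\to\infty$ in~(\ref{smear}) and
using~(\ref{half}), we obtain $\Lambda\{\zeta\}=0$.
\end{proof}

\section{The Hardy axiom vs.~position and momentum}
\label{sec:xp}

Lemma~1 produces orthogonality relations. To show that infinitely many of them
are independent, we shall read the potential off the wave front with
oscillating test functions, a familiar device in inverse
problems~\cite{RSY}.

Fix $\omega$. For $\phi\in C_0^\infty((-\infty,0)\times\R^d)$, let
$\phi_\lambda=\rme^{\rmi\lambda(t-\omega\cdot x)}\phi$. We
test~(\ref{wave2}) against $\phi_\lambda$. The term $Vw$ disappears as
$\lambda\to\infty$ by the Riemann-Lebesgue lemma, so that
\begin{equation}
  \lim_{\lambda\to\infty}\langle w,\Box\phi_\lambda\rangle
   =-\int\rmd x\,V(x)\,\phi(\omega\cdot x,x) .
  \label{front}
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the action of a distribution in $(t,x)$.
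Every $C_0^\infty$ function on the half-space $\omega\cdot x<0$ has the form
$\phi(\omega\cdot x,x)$. We also need the derivative
$X=\partial_j+\omega_j\partial_t$, which is tangent to the front and satisfies
$X\phi_\lambda=(X\phi)_\lambda$.

\begin{lemma}
Let $v$ be either $Xw$ or the difference $w_1-w_2$ of the scattered waves of
two potentials. If the vectors $\int\rmd t\,\zeta v$, $\zeta\in\T$, span a
finite-dimensional space, then
$\langle v,\Box\phi_\lambda\rangle\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_n\in L^2$ be a basis of the span, and choose
$\eta_m\in C_0^\infty(\R^d)$ with $(\eta_m,f_l)=\delta_{ml}$. For $t<0$ we
then have $v=\sum_lb_l(t)f_l(x)$, where $b_l=(\eta_l,v)$. By~(\ref{wave2}),
for any $\eta\in C_0^\infty(\R^d)$,
\begin{equation}
  \partial_t^2(\eta,w)=-(H\eta,w)-\int_{\omega\cdot x=t}\rmd S\,V\eta
  \ \in\ L^2_{\rm loc}(\R) .
\end{equation}
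Hence $(\eta,w)\in W^2_{\rm loc}$ and $b_l\in W^1_{\rm loc}$. Thus $v$ and
$\partial_tv$ are locally integrable for $t<0$. Now,
\begin{equation}
  \Box\phi_\lambda=\rme^{\rmi\lambda(t-\omega\cdot x)}
   \left(\Box\phi+2\rmi\lambda(\partial_t+\omega\cdot\nabla)\phi\right) .
\end{equation}
One integration by parts in $t$ removes the factor $\lambda$, and the
Riemann-Lebesgue lemma finishes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}
Let $V\neq0$, and let $B$ be any one of the operators
$x_1,\ldots,x_d,p_1,\ldots,p_d$. Then the space
\begin{equation}
  \{\varphi\in\D(V)\cap{\rm Dom}(B)\ |\ B\varphi\in\D(V)\}
  \label{dom}
\end{equation}
has an infinite-dimensional orthogonal complement in $L^2(\R^d)$.
\end{theorem}

Consequently, if $\Phi\subset L^2\subset\Phi^\times$ is any rigged Hilbert
space with $B\Phi\subset\Phi$, then $\Phi$ violates the Hardy axiom. Passing
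to a smaller dense space on which $B$ acts cannot restore it.

\begin{proof}
{\it Momentum.} Let $B=p_j$ and let $\varphi$ belong to~(\ref{dom}). We apply
Lemma~1 to the identity
\begin{equation}
  [\widehat{\partial_j\varphi}]_Y-\rmi k\,[\widehat\varphi]_{\omega_jY}=0 .
\end{equation}
Here $\Lambda=-[(\varphi,u^{(p)})]_Y$, where
$u^{(p)}=(\partial_j+\rmi k\omega_j)u$. The function
$(\varphi,u^{(p)}\{\zeta\})$ is continuous in $\omega$, and its integral
against every $Y$ is zero. Hence
\begin{equation}
  (\varphi,u^{(p)}\{\zeta\})=0 \qquad\mbox{for all } \zeta\in\T , \
  \omega\in S^{d-1} .
  \label{orthp}
\end{equation}
It suffices to show that, for some $\omega$, the vectors $u^{(p)}\{\zeta\}$
span an infinite-dimensional space.

Suppose that the span is finite-dimensional for every $\omega$.
By~(\ref{rules}), $u^{(p)}\{\zeta\}=\int\rmd t\,\zeta\,Xw$. Lemma~2
and~(\ref{front}) then yield
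\begin{equation}
  0=\lim_{\lambda\to\infty}\langle Xw,\Box\phi_\lambda\rangle
   =\int\rmd x\,V(x)\,\partial_j\left[\phi(\omega\cdot x,x)\right] .
\end{equation}
Thus $\partial_jV=0$ in every half-space $\omega\cdot x<0$, and so in
$\R^d\setminus\{0\}$. Since $V$ tends to zero at infinity, $V=0$, which is a
contradiction.

{\it Position.} Let $B=x_j$ and let $\varphi$ belong to~(\ref{dom}). Denote by
$\nabla^S_j$ the $j$th component of the gradient on the sphere, which is zero
when $d=1$. In the coordinates $\xi=k\omega$,
\begin{equation}
  k\,\frac{\partial}{\partial\xi_j}=Z\equiv\omega_jk\,\partial_k+\nabla^S_j .
\end{equation}
Integration by parts on the sphere gives $[\nabla_j^Sf]_Y=[f]_{Y'}$, where
$Y'=(d-1)\omega_jY-\nabla_j^SY$ is again a polynomial. Since
$\widehat{x_j\varphi}=\rmi\,\partial\widehat\varphi/\partial\xi_j$, we have
\begin{equation}
  k\,[\widehat{x_j\varphi}]_Y-\rmi k\,\partial_k[\widehat\varphi]_{\omega_jY}
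   -\rmi\,[\widehat\varphi]_{Y'}=0 .
\end{equation}
Lemma~1 now applies with $\Lambda=[(\varphi,u^{(x)})]_Y$, where
$u^{(x)}=kx_ju-\rmi Zu$. As before,
\begin{equation}
  (\varphi,u^{(x)}\{\zeta\})=0 \qquad\mbox{for all } \zeta\in\T , \
  \omega\in S^{d-1} .
  \label{orthx}
\end{equation}

Applying $x_j$ and $Z$ to the equation
$(H-k^2)u=-V\rme^{-\rmi k\omega\cdot x}$, we find
\begin{eqnarray}
  (H-k^2)\,x_ju=-2\partial_ju-x_jV\rme^{-\rmi k\omega\cdot x} , \\
  (H-k^2)\,Zu=2k^2\omega_ju+\rmi kx_jV\rme^{-\rmi k\omega\cdot x} .
\end{eqnarray}
Therefore $(H-k^2)u^{(x)}=-2ku^{(p)}$, that is,
\begin{equation}
  u^{(x)}\{\zeta''\}+Hu^{(x)}\{\zeta\}=-2\rmi\,u^{(p)}\{\zeta'\} .
\end{equation}
If the $u^{(x)}\{\zeta\}$ span a finite-dimensional space $\cal N$, then the
$u^{(p)}\{\zeta'\}$ lie in ${\cal N}+H{\cal N}$. The derivatives $\zeta'$ have
codimension one in $\T$, so the $u^{(p)}\{\zeta\}$ also span a
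finite-dimensional space. We have seen that this is false for some $\omega$.
For that $\omega$, (\ref{orthx}) gives infinitely many independent relations.
\end{proof}

The same two lemmas show how strongly the Hardy states depend on the potential.

\begin{theorem}
If $V_1\neq V_2$, then $\D(V_1)\cap\D(V_2)$ has an infinite-dimensional
orthogonal complement in $L^2(\R^d)$.
\end{theorem}

Thus a given dense space, whether or not any observable acts on it, complies
with the Hardy axiom for at most one potential of the class under
consideration. Either potential in the theorem may be zero.

\begin{proof}
Let $\varphi$ lie in the intersection. Apply Lemma~1 with
$\varphi_1=\varphi_2=\varphi$ to the identity
$[\widehat\varphi]_Y-[\widehat\varphi]_Y=0$. This gives
$(\varphi,u_1\{\zeta\}-u_2\{\zeta\})=0$ for all $\zeta\in\T$ and all $\omega$.
If these vectors spanned a finite-dimensional space for every $\omega$, then
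Lemma~2 and~(\ref{front}) would give $V_1=V_2$ in every half-space
$\omega\cdot x<0$, and hence almost everywhere.
\end{proof}

\section{The Hardy axiom vs.~central potentials}
\label{sec:central}

When all polynomials in the position are allowed, we can exclude individual
wave functions.

\begin{theorem}
Suppose that $P(x)\varphi\in\D(V)$ for every polynomial $P$. Then
$V\varphi=0$. If, in addition, $V$ is nonzero almost everywhere on an
$O(d)$-invariant set of positive measure, then $\varphi=0$.
\end{theorem}

The additional hypothesis holds for every nonzero central potential, and for
every potential that has no zeros near the origin.

\begin{proof}
{\it Step 1: $\varphi w=0$ for $t<0$.} We apply Lemma~1 to the identity
\begin{equation}
  \sum_j\,[\widehat{x_jP\varphi}]_{\omega_jY}
   -\rmi\partial_k[\widehat{P\varphi}]_Y=0 .
\end{equation}
By~(\ref{rules}), we obtain $(P\varphi,q)=0$ for all $\zeta\in\T$ and all
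$\omega$, where
\begin{equation}
  q=(\omega\cdot x)\,u\{\zeta\}-u\{t\zeta\}
   =\int\rmd t\,\zeta(t)\,(\omega\cdot x-t)\,w .
\end{equation}
By~(\ref{uexp}), $\rme^{|x|/(2d)}\varphi q$ is integrable. The Fourier
transform of $\varphi q$ is therefore real analytic, and all its derivatives
vanish at the origin. Hence $\varphi q=0$. Since $\zeta$ is arbitrary and the
plane $t=\omega\cdot x$ has measure zero, for every $\omega$ we have
\begin{equation}
  \varphi(x)\,w(t,x,\omega)=0\qquad\mbox{for almost all $(t,x)$ with } t<0 .
  \label{phiw}
\end{equation}

{\it Step 2: $V\varphi=0$.} By~(\ref{phiw}), $u\{\zeta\}$ and $u\{\zeta''\}$
vanish almost everywhere on the set $\{\varphi\neq0\}$. The derivatives of a
$W^1$ function vanish almost everywhere on its zero set (Lemma~7.7
in~\cite{GT}). Using this twice, we see that $Hu\{\zeta\}$ also vanishes on
$\{\varphi\neq0\}$. By~(\ref{wave1}), $V\varphi\,\zeta(\omega\cdot x)=0$ for
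all $\zeta\in\T$ and all $\omega$. Hence $V\varphi=0$.

{\it Step 3: continuation of $\widehat\varphi$.} Let $Y$ be a spherical
harmonic of degree $\ell$, let $G$ and $A$ be as in the proof of Lemma~1, and
put $k_1=\kappa_1+1$. We claim that $A$ is bounded and continuous in the region
$\Sigma=\{\re k\geq k_1,\ \im k\leq0\}$. For $\im k\geq-\kappa_1$, this
follows from (a), because $\re k^2\geq1$ and $\jx\varphi\in L^2$. For
$\im k\leq-\kappa_1$, it follows from the Cauchy-Schwarz inequality, because
(\ref{w}) and (\ref{phiw}) give
\begin{equation}
  (\varphi,u)=\int_0^\infty\rmd t\,\rme^{-\rmi kt}\,(\varphi,w) .
  \label{causal}
\end{equation}

Since $\varphi\in L^1$, the boundary value $[\widehat\varphi]_Y+A$ of $G$ is
continuous on $(0,\infty)$. A Hardy function is the Poisson integral of its
boundary values, so $G$ is continuous in $\Sigma$ too. Thus the function
$g(k)=k^{(d-1)/2}[\widehat\varphi]_Y(k)$, which belongs to $L^2((0,\infty))$,
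has the extension $k^{(d-1)/2}(G-A)$. This extension is continuous in $\Sigma$
and analytic in its interior, and by~(\ref{Gbound}) it satisfies
\begin{equation}
  |g(k)|\leq C|k|^N\left(1+|\im k|^{-1/2}\right) .
  \label{gbound}
\end{equation}

{\it Step 4: $\varphi=0$.} With $\nu=\ell+d/2-1$, Fourier inversion reads
\begin{equation}
  h(r)\equiv\rmi^{-\ell}\,r^{(d-1)/2}\,[\varphi]_Y(r)
   =\int_0^\infty\rmd k\,\sqrt{kr}\,J_\nu(kr)\,g(k)
\end{equation}
in the $L^2$ sense. In terms of Hankel functions,
$\sqrt z\,J_\nu(z)=\rme^{\rmi z}a_+(z)+\rme^{-\rmi z}a_-(z)$. The $a_\pm$ are
analytic for $\re z>0$, where they equal a constant plus $O(1/|z|)$ away from
the origin (Sec.~10.17 in~\cite{DLMF}). We write $h=I_0+I_++I_-$, where $I_0$
is the integral over $(0,k_1)$ and
\begin{equation}
  I_\pm(r)=\int_{k_1}^\infty\rmd k\,\rme^{\pm\rmi kr}a_\pm(kr)\,g(k) .
\end{equation}
The function $I_0$ is analytic for $\re r>0$. In the quadrant $\re r>0$,
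$\pm\im r>0$, the function $I_\pm$ is the sum of an ${\cal H}^2_\pm$ function
and of an analytic function that is continuous up to $(0,\infty)$. This is so
because $g\in L^2$ and $g/k\in L^1((k_1,\infty))$.

For $-\pi/4<\arg r<0$, the bound~(\ref{gbound}) lets us rotate the path of
$I_-$ onto the ray $k_1+\rme^{-\rmi\pi/4}\R^+$; note that $|\im k|^{-1/2}$ is
integrable on the closing vertical segments. The rotated integral converges
for $|\arg r|<\pi/4$, and so it continues $I_-$ across the positive axis.

Therefore $h$ is almost everywhere the nontangential limit of a function
analytic in the sector $0<\arg r<\pi/4$. By Step~2 and the hypothesis on $V$,
$h$ vanishes on a set of positive measure. By the Luzin-Privalov
theorem~\cite{KOOSIS}, an analytic function with zero nontangential limits on
such a set is identically zero. Hence all the partial waves of $\varphi$
vanish.
\end{proof}

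The main example of~\cite{HARDY,REPLY,GW} is the spherical shell at zero
angular momentum. There one works on the half-line, with the Dirichlet
condition at $r=0$ and with the Lippmann-Schwinger transforms
$(U_\pm f)(E)=\langle{}^\pm E|f\rangle$. For that problem, the even powers of
$r$ are enough.

\begin{corollary}
Let $V\neq0$ be a real potential on $(0,\infty)$ with
$|V(r)|\leq C\rme^{-cr^2}$. If $r^{2n}f\in L^2$ and
$U_+(r^{2n}f)\in{\cal H}^2_-|_{\R^+}$ for all $n\geq0$, then $f=0$.
\end{corollary}

\begin{proof}
Take $d=1$, extend $V$ evenly, and extend $f$ to an odd function $\varphi$.
Then $\widehat\varphi^+$ is odd, and $E^{-1/4}\widehat\varphi^+(\sqrt E\,)$ is
a constant multiple of $U_+f$. The same holds for each $\psi=x^{2n}\varphi$,
so $\psi\in\D^+(V)$. Lemma~1, applied to
$[\widehat{x^2\psi}]_Y+\partial_k^2[\widehat\psi]_Y=0$, gives
\begin{equation}
  (x^{2n}\varphi,q)=0 , \qquad
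  q=\int\rmd t\,\zeta(t)\,(x^2-t^2)\,w_{\rm odd} ,
\end{equation}
where $w_{\rm odd}$ is the part of $w$ that is odd in $x$. The function
$\varphi q$ is even, so all its moments vanish. As in Step~1,
$\varphi w_{\rm odd}=0$ for $t<0$. The odd part of~(\ref{wave1}) has the
right-hand side $-\frac12V[\zeta(\omega x)-\zeta(-\omega x)]$, whose two terms
have disjoint supports. Hence Step~2 gives $V\varphi=0$. Finally,
(\ref{causal}) holds because $(\varphi,w)=(\varphi,w_{\rm odd})$, and
Steps~3 and~4 apply unchanged.
\end{proof}

\section{Exponential potentials}
\label{sec:exp}

We now show that the falloff required in case (E) cannot be relaxed to any
finite exponential rate. The construction uses dilation analyticity. Its
connection with Hardy functions is due to van Winter~\cite{VW}, and it has
been applied to scattering theory in~\cite{BALSLEV} and to rigged Hilbert
spaces in~\cite{CHIBA}. That dilation analyticity limits the falloff of a
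potential was shown in~\cite{BB}.

Let $\Phi$ be the space of finite sums of functions $f(|x|)\,Y(x/|x|)$, where
$f$ is analytic for $\re z>0$ and
\begin{equation}
  \sup_{\re z>0}|z|^N|f^{(n)}(z)|<\infty\qquad
  \mbox{for all } N\in{\mathbb Z} , \ n\geq0 .
\end{equation}
This is a subspace of the Schwartz space, and it is invariant under $x_j$,
$p_j$ and complex conjugation. It is dense in $L^2$, because we may take
$f(z)=z^{\rmi\sigma}\rme^{-(\log z)^2}$, $\sigma\in\R$, and use the uniqueness
of the Fourier transform in the variable $\log|x|$.

\begin{theorem}
Let $d\geq3$. There is a $\gamma_0>0$ such that, for every $\mu>0$ and every
real $\gamma$ with $|\gamma|<\gamma_0$, the potential
\begin{equation}
  V(x)=\gamma\,\frac{\rme^{-\mu|x|}}{(1+|x|)^2}
\end{equation}
satisfies $H\Phi\subset\Phi$ and $\Phi\subset\D^+(V)\cap\D^-(V)$.
\end{theorem}

One dense space thus satisfies both Hardy conditions for all these potentials,
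and it carries position, momentum and energy. The conclusions of
Theorems~1--3 all fail for this family.

\begin{proof}
The function $\rme^{-\mu z}(1+z)^{-2}$ and its derivatives are bounded for
$\re z>0$, so $H\Phi\subset\Phi$.

For $d\geq3$, the operator $|x|^{-1}(H_0-z)^{-1}|x|^{-1}$ is bounded uniformly
in nonreal $z$~\cite{KY}. By Kato's theory of smooth
operators~\cite{KATO}, the maps
\begin{eqnarray}
  (S\varphi)(t)=|x|^{-1}\rme^{-\rmi H_0t}\varphi , \\
  (KF)(t)=\int_0^t\rmd s\,|x|^{-1}\rme^{-\rmi H_0(t-s)}|x|^{-1}F(s)
\end{eqnarray}
are then bounded into $L^2(\R^+\times\R^d)$, from $L^2(\R^d)$ and from
$L^2(\R^+\times\R^d)$, respectively. We take $\gamma_0=1/(2\|K\|)$.

Put $M=|x|^2V$ and, for $\varphi\in W^1$, $F(t)=|x|^{-1}\rme^{-\rmi Ht}\varphi$.
By Hardy's inequality, $F$ is square integrable over finite time intervals.
Duhamel's formula on those intervals reads $F=S\varphi-\rmi KMF$, whence
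$F=(1+\rmi KM)^{-1}S\varphi$. Because $\Omega_-^*$ is the weak limit of
$\rme^{\rmi H_0t}\rme^{-\rmi Ht}$ as $t\to+\infty$, we obtain
\begin{equation}
  \Omega_-^*=T(M)\equiv1-\rmi\,S^*M(1+\rmi KM)^{-1}S .
  \label{TM}
\end{equation}
The operator $T(M)$ is a bounded analytic function of the complex multiplier
$M$ in the ball $\|M\|_\infty<\gamma_0$.

Let $(U_\theta\varphi)(x)=\rme^{d\theta/2}\varphi(\rme^\theta x)$ and
$M_\theta(x)=M(\rme^\theta x)$. For real $\theta$,
$U_\theta HU_\theta^{-1}=\rme^{-2\theta}(H_0+|x|^{-2}M_\theta)$. Since a
rescaling of time does not affect the M{\o}ller operators, (\ref{TM}) gives
\begin{equation}
  U_\theta\,\Omega_-^*\varphi=T(M_\theta)\,U_\theta\varphi .
  \label{dil}
\end{equation}
Now $|z^2(1+z)^{-2}\rme^{-\mu z}|\leq1$ for $\re z>0$. Hence $M_\theta$ is
analytic in the strip $|\im\theta|<\pi/2$, with values in $L^\infty$ and with
$\|M_\theta\|_\infty\leq|\gamma|$. For $\varphi\in\Phi$, the vector
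$U_\theta\varphi$ is analytic and bounded in that strip, and therefore so
is~(\ref{dil}).

Let $y(E)=E^{(d-2)/4}[\widehat\varphi^-]_Y(\sqrt E\,)$, and let
$\tilde y(\sigma)=\int_0^\infty\rmd E\,E^{-1/2-\rmi\sigma}y(E)$ be its Mellin
transform. The dilation $U_\theta$ sends $y(E)$ to
$\rme^{-\theta}y(\rme^{-2\theta}E)$, and $\tilde y$ to
$\rme^{-2\rmi\sigma\theta}\tilde y$. Boundedness in the strip and Fatou's
lemma imply that $\rme^{\pi|\sigma|}\tilde y\in L^2(\R)$. By van Winter's
theorem~\cite{VW}, a function with this property belongs both to
${\cal H}^2_+|_{\R^+}$ and to ${\cal H}^2_-|_{\R^+}$. Thus
$\Phi\subset\D^-(V)$, and complex conjugation gives $\Phi\subset\D^+(V)$.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

The obstruction in Theorem~1 comes from the interaction. When $V=0$, the
functions with $\widehat\varphi\in\Phi$ form, in any dimension, a dense space
that is invariant under $x_j$ and $p_j$ and that satisfies the full Hardy
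axiom, Schwartz condition included.

The missing directions in Theorems~1 and~2 cannot be attributed to bound
states, of which our potentials have only finitely many. The spaces in those
theorems are too small to approximate even all the scattering states.

The second assertion of Theorem~3 needs some hypothesis on the location of
$V$. Let $d=1$, and let $V\geq0$ be a rectangular barrier supported in $x>0$.
Its transmission coefficient $\tau(k)$ and its left reflection coefficient
$\varrho(k)$ are analytic and bounded for $\im k>0$. If $\varphi$ is supported
in $x<0$, then for $k>0$
\begin{equation}
  \widehat\varphi^+(k)=\widehat\varphi(k)+\varrho(-k)\,\widehat\varphi(-k) ,
  \qquad
  \widehat\varphi^+(-k)=\tau(-k)\,\widehat\varphi(-k) .
\end{equation}
The Mellin argument of Sec.~\ref{sec:exp} shows that $\Phi\subset\D^+(0)$ in
any dimension. Hence the elements of $\Phi$ supported in $x\leq0$ form a
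nonzero, position-invariant subspace of $\D^+(V)$. In agreement with
Theorem~1, it is not dense.

Two questions are left open. When only one Hardy condition is imposed, we do
not know whether Theorems~1--3 extend to potentials whose falloff is faster
than every exponential but slower than every Gaussian. Also, Theorem~4
verifies the Hardy conditions~(\ref{hardy}), but not the additional Schwartz
condition of TAQT.

\section{Conclusions}
\label{sec:con}

Dense spaces of Hardy states do exist, and the Hamiltonian acts on them, as
stressed in~\cite{GW}. We have shown that, for any nonzero bounded potential
of finite range or of Gaussian falloff, no component of position or momentum
acts on any such space, and that no such space serves for two potentials. For
central potentials, among them the spherical shell, not even one nonzero Hardy
state remains Hardy under all polynomials in the position.

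The conflict described in~\cite{REPLY} is therefore independent of how fast
the test functions fall off. For these potentials, a rigged Hilbert space can
satisfy the Hardy axiom only if position and momentum are left out of its
algebra of observables.

\section*{References}

\begin{thebibliography}{99}

\bibitem{BG} Bohm A and Gadella M 1989 {\it Dirac Kets, Gamow Vectors and
Gel'fand Triplets} (Berlin: Springer)

\bibitem{HARDY} de la Madrid R 2006 On the inconsistency of the Bohm-Gadella
theory with quantum mechanics {\it J. Phys. A} {\bf 39} 9255
(arXiv:quant-ph/0606186)

\bibitem{REPLY} de la Madrid R 2007 Reply to ``Comment on `On the
inconsistency of the Bohm-Gadella theory with quantum mechanics'\,''
arXiv:0704.1613

\bibitem{GW} Gadella M and Wickramasekara S 2007 On the applications of Hardy
class functions in scattering theory, arXiv:0707.0778

\bibitem{BAUM} Baumg\"artel H 2007 Remarks related to the paper of Rafael de la
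Madrid, arXiv:0704.3529

\bibitem{BBS} Bohm A, Bryant P and Sato Y 2008 Quantal time asymmetry:
mathematical foundation and physical interpretation, arXiv:0803.3233

\bibitem{G17} Gadella M 2017 {\it J. Phys.: Conf. Ser.} {\bf 839} 012001

\bibitem{STB} Schulte C, Twarock R and Bohm A 1995 The rigged Hilbert space
formulation of quantum mechanics and its implications for irreversibility,
arXiv:quant-ph/9505004

\bibitem{JPA04} de la Madrid R 2004 {\it J. Phys. A} {\bf 37} 8129

\bibitem{AGMON} Agmon S 1975 {\it Ann. Scuola Norm. Sup. Pisa} (4) {\bf 2} 151

\bibitem{RS} Reed M and Simon B 1978--79 {\it Methods of Modern Mathematical
Physics} vols III and IV (New York: Academic) Secs.~XI.6, XIII.7 and XIII.8

\bibitem{YAFAEV} Yafaev D R 2010 {\it Mathematical Scattering Theory: Analytic
Theory} (Providence: AMS)

\bibitem{LP} Lax P D and Phillips R S 1967 {\it Scattering Theory} (New York:
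Academic)

\bibitem{HORM} H\"ormander L 1990 {\it The Analysis of Linear Partial
Differential Operators I} 2nd edn (Berlin: Springer)

\bibitem{RSY} Rakesh and Symes W W 1988 {\it Commun. Partial Differ. Equ.}
{\bf 13} 87

\bibitem{GT} Gilbarg D and Trudinger N S 1983 {\it Elliptic Partial
Differential Equations of Second Order} 2nd edn (Berlin: Springer)

\bibitem{DLMF} Olver F W J {\it et al} (ed) 2010 {\it NIST Handbook of
Mathematical Functions} (Cambridge: Cambridge University Press)

\bibitem{KOOSIS} Koosis P 1998 {\it Introduction to $H_p$ Spaces} 2nd edn
(Cambridge: Cambridge University Press) ch~III

\bibitem{VW} van Winter C 1971 {\it Trans. Am. Math. Soc.} {\bf 162} 103

\bibitem{BALSLEV} Balslev E 1978 {\it J. Funct. Anal.} {\bf 29} 375

\bibitem{CHIBA} Chiba H 2015 A spectral theory of linear operators on rigged
Hilbert spaces under analyticity conditions II: applications to Schr\"odinger
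operators, arXiv:1505.06267

\bibitem{BB} Babbitt D and Balslev E 1974 {\it Commun. Math. Phys.} {\bf 35} 173

\bibitem{KY} Kato T and Yajima K 1989 {\it Rev. Math. Phys.} {\bf 1} 481

\bibitem{KATO} Kato T 1966 {\it Math. Ann.} {\bf 162} 258

\end{thebibliography}

\end{document}
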